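\documentclass[letterpaper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\via}[1]{\overset{#1}{\sim}}

\title{On ideal points and the boundary slopes of Montesinos knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Culler and Shalen in \cite{CS} obtain essential surfaces in a knot exterior from ideal points of the $\mathrm{SL}_2(\mathbb C)$ character variety, and Hatcher and Oertel in \cite{HO} find all boundary slopes of Montesinos knots by a combinatorial method. Here we ask how much of the second list the first construction recovers. A slope is \emph{strongly detected} if it comes from an ideal point at which some peripheral trace has a pole. By \cite{CCGLS} these are the slopes of the sides of the Newton polygon of the $A$-polynomial. We keep the abelian factor, so the slope $0$ is always among them.

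Ohtsuki \cite{Oh} showed that all boundary slopes of two-bridge knots are strongly detected. Segerman \cite{S2} detected the incompressible surfaces, other than fibres and semi-fibres, in hyperbolic punctured torus bundles, using his comparison of twisted squares and spun-normal surfaces \cite{S1}. For Montesinos knots there are results on particular pretzel knots, such as \cite{Ma}, and the extension of Ohtsuki's work to all of them is proposed in \cite{CEO}. Some slopes must be missed: Chesebro and Tillmann \cite{CT} found undetected slopes on knots with four tangles, by comparing a knot with a mutant.

We prove that \emph{every boundary slope of a Montesinos knot with three tangles is strongly detected} (theorem \ref{main}). Montesinos knots with more tangles contain closed essential surfaces \cite{Oe}. So, with Ohtsuki's theorem, the $A$-polynomial of every small Montesinos knot determines all of its boundary slopes.

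For any number of tangles we prove that \emph{every finite boundary slope which is not an even integer is strongly detected}. Outside one explicit degenerate family, we also show that mutation is the only obstruction for the even integers (theorem \ref{general}). That family is not settled here for four or more tangles, and neither is the case of small knots in general.

The method is to treat the eigenvalue of the meridian as a constant in a valued field. The gluing condition becomes a single equation on a curve, the valuations on this curve trace out the edgepaths of Hatcher and Oertel, and the argument principle counts the solutions near each system of edgepaths. For three tangles we then show that the surfaces are inessential whenever these constructions give no representation.

\subsection{The Hatcher--Oertel construction}\label{HOsec}

Let $K=K(r_1,\dots,r_n)$ be a Montesinos knot, with $n\ge3$ and $r_i=p_i/q_i\notin\mathbb Z$. Its axis $\cA$ bounds disks $\cD_0,\dots,\cD_n=\cD_0$, each meeting $K$ twice. The ball $\cB_i$ between $\cD_{i-1}$ and $\cD_i$ contains the rational tangle of slope $r_i$, and $\cA$ has slope $\infty$ on $\partial\cB_i$. The determinant of a knot is odd, so $\sum r_i\ne0$. Essential surfaces are orientable.

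Identify a vertex $p/q$ of the Farey graph with the vector $(p,q)$, and call $q\ge0$ its \emph{height}. A vertex $v$ of height at least $2$ has \emph{parents} $u<v<u'$, with $v=u+u'$ as vectors. The neighbours of a vertex $v$ form a sequence $(x_j)_{j\in\mathbb Z}$, and the path $x_0,v,x_j$ has \emph{turning number} $|j|$ at $v$. A path is \emph{minimal} if it never retraces and all turning numbers are at least $2$. It is \emph{reversible} if they all equal $2$ (``completely reversible'' in \cite{HO}).

A \emph{basic path} for $r$ is a minimal path $r=v_0,v_1,\dots,v_k=z$ in which each vertex is a parent of the one before and $z\in\mathbb Z$. We write $v_{k-1}=z+1/d$ as fractions, where $|d|\ge2$. The path is \emph{fully reversible} if it is reversible and $|d|=2$, that is, if it stays reversible when continued to $\infty$.

Draw each basic path as a polygonal path in the $(P,Q)$ plane, preceded by the ray of multiples $sv_0$, $s\ge1$. Identifying common initial segments gives a tree $\cT_r$. An edge has \emph{twist} $2$ if the fraction decreases along it, $-2$ if it increases, and $0$ if it has an end at $\infty$. The twist $\tw$ of a point of $\cT_r$ is the total twist from $v_0$ to that point, with partial edges counted proportionally. It is zero on the ray.

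Let $\cT$ be the tree of $n$-tuples of points of the $\cT_{r_i}$ with a common height $Q$. On $\cT$ we write $P$ and $\tw$ for the sums over the $n$ entries. The leaves of $\cT$ are the \emph{basic systems} $\Lambda$, consisting of one basic path for each tangle. Put $N=N(\Lambda)=\sum z_i$, and call $\Lambda$ \emph{balanced} if $N=0$.

A point $\kappa v+(1-\kappa)v'$ of an edge stands for a system of arcs on the four-punctured sphere, with slopes $v$ and $v'$ in the proportion $\kappa:1-\kappa$. A path describes a surface in $\cB_i$ by its intersections with concentric spheres, with one saddle for each step. We use three facts from \cite{HO}; see also the summary in \cite{IM}.

\begin{enumerate}
\item[(F1)] (\cite[proposition 1.1]{HO} and the slope formula there.) There is an even integer $\tw_0$ such that every essential surface with non-empty, non-meridional boundary is isotopic to one built from minimal paths of one of the following types.
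\begin{itemize}
\item Type I: a point of $\cT$ with $Q>1$ and $P=0$. The slope is $\tw-\tw_0$.
\item Type II: a basic system, continued along \emph{vertical} edges, which join consecutive integers, until the endpoints sum to zero. The slope is $\tw(\Lambda)+2N-\tw_0$.
\item Type III: a basic system, continued towards $\infty$. The slope is $\tw(\Lambda)-\tw_0$.
\end{itemize}
The formula $\tw-\tw_0$ also gives the slope of a one-sheeted surface built from arbitrary paths from the $r_i$ to $\infty$.
\item[(F2)] (\cite[proposition 2.5]{HO}.) If a surface of type III is essential, then $|N|\ge2$ or at least three of the basic paths are not fully reversible.
\item[(F3)] (\cite[theorem 1]{HT}, \cite[section 2]{HO}.) Each saddle has two possible positions. If a path is reversible, then its last saddle can be put in either position by an isotopy in $\cB_i$ fixing $\partial\cB_i$.
\end{enumerate}

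\subsection{Ideal points as representations}

Let $\Bbbk$ be the completed field of Puiseux series in $1/m$ over $\mathbb C$. It is algebraically closed. Write $\deg=\log|\cdot|$, normalised by $\deg m=1$. We use $O(1)$ for a term of degree at most $0$, and $x\approx y$ to mean $|x/y-1|<1$.

Suppose that a representation of the knot group in $\mathrm{SL}_2(\Bbbk)$ has meridian and longitude eigenvalues $m$ and $L$ on a common eigenvector. As $m$ is transcendental over $\mathbb C$, the $A$-polynomial vanishes at $(m,L)$. Hence two of its monomials attain the largest degree, and the Newton polygon has a side of slope $-\deg L$. We call $-\deg L$ the \emph{slope of the representation}. It is strongly detected, so our task is to construct such representations.

\section{The gluing equation}

We use Markoff maps, as in \cite{Bo,ASWY}. For other descriptions of the characters of Montesinos knots see \cite{Ch,PP}.

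Put $t=m+m^{-1}$ and $R=i(m-m^{-1})$, so that $R^2=4-t^2$. A \emph{Markoff map} is a function $\phi$ on the vertices of the Farey graph whose values $x,y,w$ and $x,y,w'$ on any two adjacent triangles satisfy
\[
x^2+y^2+w^2-xyw=R^2,\qquad w+w'=xy.
\]
Consider a character of the four-punctured sphere with all boundary traces $t$. The traces of the corresponding four curves satisfy $\tr_w+\tr_{w'}=2t^2-\tr_x\tr_y$, and so do the numbers $2-\phi^2$. So if the curve of slope $v$ has trace $2-\phi(v)^2$ for the three vertices of one triangle, then it does for all $v$. We then say that the character is \emph{given by} $\phi$.

Let $Y_r$ be the conic of Marko{ff} maps with $\phi(r)=0$. The group of the tangle of slope $r$ is free on two meridians, and $\tr gh+\tr gh^{-1}=t^2$. So its characters with meridian trace $t$ restrict to precisely those given by points of $Y_r$.

\subsection{Solutions and representations}

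Write $\xi=\phi(\infty)=\lambda+\lambda^{-1}$. For $z\in\mathbb Z$ put
\[
U_z=\phi(z+1)-\lambda^{-1}\phi(z),\qquad V_z=\phi(z+1)-\lambda\phi(z),\qquad \tau=V_0/U_0 .
\]
The Markoff relations give
\begin{equation}\label{UV}
U_zV_z=R^2-\xi^2,\qquad V_z/U_z=\lambda^{-2z}\tau .
\end{equation}
Inverting $\lambda$ inverts $\tau$, and $\tau=1$ when $\lambda=\pm1$.

\begin{defn}
Let $\cC$ be the normalisation of the curve of tuples $(\lambda,\phi_1,\dots,\phi_n)$ with $\phi_i\in Y_{r_i}$ and $\phi_i(\infty)=\lambda+\lambda^{-1}$. Put $f=\tau_1\cdots\tau_n$. A {\bf solution} is a zero of $(f-1)/(\lambda-\lambda^{-1})$ on $\cC$.
\end{defn}

Suppose $\lambda^2\ne1$ and $\xi^2\ne R^2$, and put
\[
G(\beta)=\frac1{\lambda-\lambda^{-1}}
\begin{pmatrix}t\lambda&\beta\\(R^2-\xi^2)/\beta&-t\lambda^{-1}\end{pmatrix}.
\]
This has determinant $1$ and trace $t$. Also $G(\beta)G(\lambda^{-2}\beta)=-Z^2$, where $Z=\diag(\lambda,\lambda^{-1})$, and by (\ref{UV})
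\begin{equation}\label{trace}
\tr\big(G(\beta)\,G(\lambda^{-2z}\tau\beta)^{-1}\big)=2-\phi(z)^2 .
\end{equation}

Choose meridians $g_j,h_j$ generating $\pi_1(\cD_j\setminus K)$, with $g_jh_j$ parallel to the axis, so that $g_{i-1}g_i^{-1}$ and $g_{i-1}h_i^{-1}$ have slopes $0$ and $1$ on $\partial\cB_i$. Set
\[
g_j\mapsto G(\beta_j),\qquad h_j\mapsto G(\lambda^{-2}\beta_j),\qquad \beta_j=\beta_0\tau_1\cdots\tau_j .
\]
By (\ref{trace}) the character on $\partial\cB_i$ is given by $\phi_i$. The representation therefore extends over the tangle when it is irreducible, and hence always, by continuity. The pairs for $j=0$ and $j=n$ are conjugate by $\diag(f^{1/2},f^{-1/2})$. We obtain a representation of the group of the link $K\cup\cA$ which sends a meridian of $\cA$ to this matrix.

\begin{lem}\label{reps}
A solution with $\xi^2\ne R^2$ gives a representation of the knot group. If $n=3$ then every solution does. In each case the representation is a limit of conjugates of the link representations above.
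\end{lem}

\begin{proof}
This is clear if $\lambda^2\neq1$ and $\xi^2\ne R^2$.

Near $\lambda=\pm1$, conjugate so that $g_0=\left(\begin{smallmatrix}m&1\\0&1/m\end{smallmatrix}\right)$ and $h_0=\left(\begin{smallmatrix}m&0\\R^2-\xi^2&1/m\end{smallmatrix}\right)$. Then $Z=(1-g_0h_0)/\xi$ is regular. Passing through $\cB_i$ is conjugation by the invertible matrix $\phi_i(1)-\phi_i(0)Z$. Write the product of these matrices as $x+yZ$. Then $f-1=(\lambda-\lambda^{-1})y/\prod_iU_0(\phi_i)$, so the product is scalar at a solution.

At a solution with $\xi^2=R^2$, let $e$ be the order of vanishing of $R^2-\xi^2$. By (\ref{UV}) the orders of the $\tau_i$ lie in $[-e,e]$, and they sum to zero. If $n=3$, the orders of any two of $\beta_0,\beta_1,\beta_2$ therefore differ by at most $e$. We can choose $\beta_0$ so that all three lie in $[0,e]$, and then all of the matrices are regular at the solution.
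\end{proof}

\subsection{The longitude}

Draw the Farey graph in the upper half plane. For a directed edge $vv'$, let $w$ and $w'$ be the opposite vertices on its right and left, and put
\[
J^\pm(vv')=m^{\pm1}\phi(w)+m^{\mp1}\phi(w'),\qquad \omega=J^+/J^-,\qquad c(v)=\phi(v)^2-R^2 .
\]
Expanding with the Markoff relations gives
\begin{equation}\label{JJ}
J^+(vv')J^-(vv')=c(v)c(v').
\end{equation}
For a triangle $v_1v_2v_3$ lying on the right of its edges, it also gives $J^+(v_1v_2)J^+(v_2v_3)=m^{-1}c(v_2)J^-(v_3v_1)$. So the product of $\omega$ around this triangle is $m^{-2}$, while its total twist is $2$. It follows that
\[
\ell=\prod_e m^{\tw(e)}\omega(e),
\]
taken over a path from $r$ to $\infty$, is a rational function on $Y_r$ which does not depend on the path.

It will be useful to put $\mu_\pm=m\lambda^{\pm1}+m^{-1}\lambda^{\mp1}$. Then $\mu_+\mu_-=\xi^2-R^2$, and
\begin{equation}\label{lastedge}
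\omega(z\infty)=\frac{U_z\mu_+-V_z\mu_-}{U_z\mu_--V_z\mu_+}.
\end{equation}

\begin{lem}\label{longitude}
Suppose that a representation of the group of $K\cup\cA$ has characters on the $\partial\cB_i$ given by $\phi_i\in Y_{r_i}$, with $\xi^2\ne R^2$. Then the longitude of $K$ has eigenvalue $L=\pm m^{\tw_0}\prod_i\ell(\phi_i)^{-1}$.
\end{lem}

\begin{proof}
Let $F$ be a one-sheeted surface built from paths from the $r_i$ to $\infty$. It misses $\cA$. Carry a pair of eigenvectors of the meridian along $\partial F$ by parallel transport. At a puncture of a level sphere call them $e^\pm$, where $e^+$ has eigenvalue $m$ for the positively oriented loop around the puncture. To a level arc of $F$ with ends $1$ and $2$ assign the number
\[
\det(e_1^+,e_2^+)/\det(e_1^-,e_2^-),
\]
comparing vectors along the arc. For an arc of slope $v$ this is finite and non-zero if $c(v)\ne0$. Let $H_v$ be the product over the two arcs of slope $v$. At the start of a path, $H_r=1$.

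Across a saddle, $H_v/H_{v'}$ is the cross-ratio of the four lines $e^+$ divided by that of the four lines $e^-$. For the edge $0\infty$ the four loops are $g_{i-1},h_{i-1},h_i^{-1},g_i^{-1}$. From the matrices $G$, their lines $e^+$ have affine coordinates proportional to
\[
\mu_+,\quad\lambda^{-2}\mu_+,\quad\lambda^{-2}\tau\mu_-,\quad\tau\mu_-.
\]
For $e^-$ we exchange $\mu_+$ and $\mu_-$. Thus $H_0/H_\infty=(\mu_+-\tau\mu_-)^2/(\mu_--\tau\mu_+)^2=\omega(0\infty)^2$. The mapping class group is transitive on directed edges, so the same holds for every edge. Hence $H_\infty=\prod\omega^{-2}$ for generic representations of the tangle, and by continuity whenever $\xi^2\ne R^2$.

The arc in $\cD_j$ receives reciprocal numbers from its two sides, except at the one place where the eigenvectors fail to close up. So the product of all the $\omega^2$ is $E^{\pm2}$, where $E=m^{\tw(F)-\tw_0}L$ is the eigenvalue of $\partial F$. The sign in the exponent depends only on orientation conventions. As $L$ and $\ell$ are both independent of the paths, it is negative.
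\end{proof}

By continuity, the formula holds for all of the representations in lemma \ref{reps}.

\section{Edgepaths from degrees}

\subsection{The position of a Markoff map}

Let $\phi$ be a point of $Y_r$ over $\Bbbk$, or over any valued extension, and put $\delta(v)=\deg\phi(v)$. We walk down $\cT_r$ from $v=r$, keeping $\delta(v)\le0$.

Let $u<u'$ be the parents of $v$. By the Markoff equation, either $\delta(u)=\delta(u')\ge1$ or the larger of the two is $1$. If one of them is at most $0$ we move to that parent, and stop if it is an integer. Otherwise we stop at the point
\[
(P,Q)=\delta(u')\,u+\delta(u)\,u'.
\]

Define polynomials by $\psi_j(2\cos\theta)=\sin j\theta/\sin\theta$. Suppose that we arrived at $v$ from its neighbour $x_0$, and put $y=\phi(v)$. Then $\phi(x_1)=\pm R+O(1)$, and the linear recurrence around $v$ gives
\begin{equation}\label{cheb}
\phi(x_j)=\pm R\,\psi_j(y)+O(1).
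\end{equation}
So $\delta(x_j)\le1$ and $\delta(x_{\pm1})=1$. This shows that the walk is minimal and ends at a point of $\cT_r$. We call this point the \emph{position} of $\phi$. It depends continuously on the numbers $\delta(v)$.

\begin{lem}\label{degrees}
Choose $\lambda$ with $\deg\lambda\ge0$.
\begin{enumerate}
\item If the position is $(P,Q)$ with $Q>1$, then $\deg\xi=Q$, $\deg\tau=2P$ and $\deg\ell=\tw$.
\item If the position is the end $z$ of a basic path, then $\deg\xi\le1$. If also $\xi^2\ne R^2$, then $\deg\ell=\tw-\deg\tau+2z\deg\lambda$. If $\deg\lambda<1$, then $\tau\approx\lambda^{2z}$.
\end{enumerate}
\end{lem}

\begin{proof}
On a complete edge of the walk both opposite vertices have $\delta=1$, so $\deg\omega=0$.

(1) The vertices on the other side of $uu'$ from $v$ are $\pm(au-bu')$ with $a,b\ge0$. Induction using $w'=xy-w$ gives $\delta(au-bu')=a\delta(u)+b\delta(u')$, since the product term always dominates. This is the absolute value of the determinant of the vertex and $(P,Q)$. In particular $\deg\xi=Q$, and for $z=\lfloor P/Q\rfloor$ we have $\delta(z)=P-zQ$ and $\delta(z+1)=Q-\delta(z)$. Hence $\deg V_z=Q+\delta(z)$ and $\deg U_z=Q-\delta(z)$, and $\deg\tau=2P$.

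To compute $\ell$, continue from $v$ along $u=u_0,u_1,\dots,u_k=\infty$, always taking the smaller parent until an integer is reached. By (\ref{JJ}),
\[
\omega(vu)=\frac{J^+(vu)^2}{c(v)c(u)},\qquad \omega(u_ju_{j+1})=\frac{c(u_j)c(u_{j+1})}{J^-(u_ju_{j+1})^2}.
\]
The factor $c(u)$ cancels. The remaining degrees are
\begin{gather*}
\deg J^+(vu)=1+\delta(u'),\qquad \deg J^-(u_ju_{j+1})=1+\delta(u_j)+\delta(u_{j+1}),\\
\deg c(v)=2,\qquad \deg c(u_j)=2\delta(u_j)\quad(j\ge1).
\end{gather*}
So the product has degree $2\delta(u')-2\delta(u)-2k$. These edges have total twist $2k$, which leaves $2\delta(u')-2\delta(u)$. This is the twist of the partial edge.

(2) The bound on $\xi$ follows from (\ref{cheb}), and $U_z,V_z$ have degree at most $1$. If $\deg\lambda<1$ then $\delta(z\pm1)=1$, so $V_z\approx U_z$ and $\deg\omega(z\infty)=0$. If $\deg\lambda=1$ then $\deg\mu_+=2$ and $\deg\mu_-=\deg U_z+\deg V_z-2$, so the terms with $\mu_+$ dominate in (\ref{lastedge}). In both cases $\deg\omega(z\infty)=-\deg(V_z/U_z)$, and we apply (\ref{UV}).
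\end{proof}

Thus a point of $\cC$ has a position in $\cT$. For a solution with $Q>1$ we have $P=0$, and the representation has slope $\tw-\tw_0$. For a solution at a leaf $\Lambda$, with $\deg\lambda\geq 0$, the representation has slope
\begin{equation}\label{leafslope}
\tw(\Lambda)+2N\deg\lambda-\tw_0 .
\end{equation}
This is the type II slope if $\deg\lambda=1$, and the type III slope if $\deg\lambda=0$.

\subsection{Weights}

The \emph{multiplicity} of an edge of $\cT_r$ is the product of (turning number $-\,1$) over the interior vertices of the path from $r$ that ends with this edge. These products also appear in Ohtsuki's count \cite{Oh}. The \emph{weight} of the edge is its multiplicity times its drop in height, divided by the height $q$ of $r$. The ray has weight $1$.

Suppose a path arrives at $v$ from $v^-$, and would have turning numbers $A+1$ and $B+1$ on continuing to the parents $u$ and $u'$. Then
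\begin{equation}\label{balance}
v^--v=A(v-u)+B(v-u'),\qquad |A-B|=1 .
\end{equation}
At the initial vertex we put $A=B=1$, and the left hand side is replaced by $v$. So weights add at each vertex, and the slope $dP/dQ$ above a vertex is the weighted mean of the slopes below it. An edge of $\cT$ is given the product of the $n$ weights, and the same two statements hold in $\cT$.

\begin{lem}\label{discs}
Let $\gamma$ be a basic path whose last edge has multiplicity $M$. The points of $Y_r$ with position at the end of $\gamma$ form $2M$ closed disks, each with coordinate $y=\phi(z)$, $|y|\le1$. The map $\xi$ is finite of degree $2q$, and the proportion of a fibre having its position on a given edge is the weight of that edge.
\end{lem}

\begin{proof}
On the conic $Y_r$, the set $|\phi(v_1)|\le1$ consists of two disks with coordinate $\phi(v_1)$. Take a disk with coordinate $\phi(v_l)$, and let $j$ be the turning number at $v_l$. The polynomial $\psi_j$ has $j-1$ simple roots. By (\ref{cheb}) and Hensel's lemma, the subset $|\phi(v_{l+1})|\le1$ consists of $j-1$ disks with coordinate $\phi(v_{l+1})$. This proves the first claim.

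The map $\xi$ is proper by lemma \ref{degrees}. On each final disk $\xi=\pm R\psi_{|d|}(y)+O(1)$ has degree $|d|-1$, so $2M(|d|-1)$ sheets lie over the last edge. By continuity of the position, the number of sheets is constant along edges and adds at vertices, as the weights do.
\end{proof}

The zeros and poles of $\tau$ lie over $\xi^2=R^2$, that is, over $\lambda=\pm im$ and their inverses. Among the points at the end of $\gamma$, choose one at random from the fibre over $\lambda=im$, counted with multiplicity. Let $o$ be the order of the pole of $\tau$ there. The fibre over $-im$ gives the same distribution, since $(\phi(0),\phi(1),\lambda)\mapsto(-\phi(0),\phi(1),-\lambda)$ preserves $\tau$.

\begin{lem}\label{orders}
Let $\varepsilon$ be the sign of $d$. Put $\pi=1/(M(|d|-1))$ if every vertex of $\gamma$ has odd height, and $\pi=0$ otherwise. Then
\[
\Pr(o=0)=\pi,\qquad \Pr(o=\mp\varepsilon)=\frac12\Big(1-\pi\pm\frac1{|d|-1}\Big),
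\]
and $\xi$ is unramified where $o\ne0$. In particular $\EE o=-\varepsilon/(|d|-1)$.
\end{lem}

\begin{proof}
When $\deg\lambda=1$ we have $U_z=\phi(z+1)+O(1)$ and $V_z=-\phi(z-1)+O(1)$. So on each disk, $U_z/R$ and $V_z/R$ reduce up to sign to $\psi_{|d|-\varepsilon}$ and $\psi_{|d|+\varepsilon}$. They have $|d|-\varepsilon-1$ and $|d|+\varepsilon-1$ zeros respectively, all simple. By (\ref{UV}) these make up the two fibres $\xi=\pm R$.

At a common zero, $o=0$, the fibre has multiplicity two, and $\phi(z)=\phi(z+1)=0$. There are two such Markoff maps. They vanish at the vertices of odd height and equal $\pm R$ elsewhere. So they have position at the end of $\gamma$ exactly when all its vertices have odd height.
\end{proof}

Note that $\pi\le1/(|d|-1)$, with equality exactly when $d$ is odd and $\gamma$ is reversible.

\section{Finding solutions}

\subsection{Type I and balanced systems}

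Let $\Omega$ be a component of the set $P=0$ in $\cT$. It is compact because $\sum r_i\ne0$. On each edge of each $\cT_r$ we have $d\tw/dQ=2(P-Q\,dP/dQ)$, so $\tw$ is constant on $\Omega$. We call $\tw-\tw_0$ the \emph{slope of $\Omega$}. It is the slope of every representation that comes from a solution with position in $\Omega$.

For $x\in\Omega$ let $w(x)$ be the weight of the edge just above $x$. If $x$ is not a leaf, let $\sigma$ be the slope $dP/dQ$ of an edge just below $x$, chosen at random in proportion to the weights, and put
\[
\nu(x)=\EE|\sigma|+|\EE\sigma|.
\]
If $x$ is a leaf, let $X=o_1+\dots+o_n$, with the $o_i$ independent and as in lemma \ref{orders}, and put
\[
\nu(x)=\EE|X|+|\EE X|-1 .
\]
Only finitely many $\nu(x)$ are non-zero. Put $W(\Omega)=\sum_xw(x)\nu(x)$.

\begin{thm}\label{count}
The number of solutions with position in $\Omega$, counted with multiplicity, is $2^{n+1}q_1\cdots q_n\,W(\Omega)$.
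\end{thm}

\begin{proof}
We use the slope formula on the Berkovich analytification of $\cC$ \cite[section 5]{BPR}. For a rational function, it says that the number of zeros minus the number of poles in a domain is the sum of the outward slopes of its degree at the boundary. We apply this to $f-1$, on the domain of points with position in a small neighbourhood of $\Omega$. Let $D=2^nq_1\cdots q_n$ be the degree of $\lambda$ on $\cC$.

An edge leaving $\Omega$, with weight $w$ and slope $\sigma$, carries $Dw$ sheets over $\deg\lambda=Q$ and as many over $\deg\lambda=-Q$. On these, $\deg f=2P$ and $\deg f=-2P$ respectively. On the first or second set $\deg(f-1)$ increases outwards at rate $2|\sigma|$, and on the other it is zero. So the edge contributes $2Dw|\sigma|$. The slope above a point $x$ is $\EE\sigma$, or $-\EE X$ at a leaf. This accounts for all terms of $W(\Omega)$ except $\EE|X|-1$ at the leaves.

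At a leaf $x$, the function $f$ has a pole of order $X$ on a random sheet over $\lambda=\pm im$, and of order $-X$ over the inverse points. This gives $2Dw(x)\EE|X|$ poles. Finally $\lambda-\lambda^{-1}$ has $2Dw(x)$ zeros at this leaf, which we subtract. No solution in the domain has position outside $\Omega$, since $\deg f\ne0$ there.
\end{proof}

If $\Omega$ contains no leaf then all terms are non-negative, and the term at its highest point is positive. The resulting solutions have $\deg\xi>1$, so the slope of $\Omega$ is strongly detected.

\subsection{Type II}

\begin{defn}
Let $\Lambda$ be a basic system with $N>0$. One of its paths is {\bf bad} if $d=-2$, {\bf neutral} if $d=-3$ and it is reversible, and {\bf good} otherwise. If $N<0$ we change the sign of $d$.
\end{defn}

\begin{prop}\label{typeII}
If $N\ne0$ and $\Lambda$ has more good paths than bad ones, then its type II slope is strongly detected.
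\end{prop}

\begin{proof}
By taking a mirror image we may assume $N>0$. By lemma \ref{orders}, the least value of $o_i$ is $-1$, $0$ or $1$ for a good, neutral or bad path respectively. Put $s=\lambda/(im)-1$. For each $i$, choose a point over $s=0$ where the least value is attained, and consider the residue disk of the coordinate $y$ containing it. By the proof of lemma \ref{orders} there are two possibilities. In each, the omitted factors are analytic units of degree $0$.
\begin{itemize}
\item The disk maps isomorphically to $|s|<1$, and $\lambda^{-2z}\tau$ is a multiple of $s^{-o_i}$.
\item The function $s$ is a multiple of $(y-\alpha)(y-\beta)$, and $\lambda^{-2z}\tau$ is a multiple of $(y-\alpha)/(y-\beta)$. The chosen point is $\alpha$.
\end{itemize}

For $\rho<1$, take the component containing the chosen point of the preimage of $|s|\le\rho$. In the second case, over the circle $|s|=\rho$, we have $\tau\approx\text{const}$ if $\rho>|\alpha-\beta|^2$ and $\tau\approx\text{const}\cdot s$ if $\rho<|\alpha-\beta|^2$. So for all but finitely many $\rho$, all sheets of the fibre product of these components satisfy $f\approx cs^j$ over the circle, with the same $c$ and $j$.

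The common degree of $f$ varies continuously with $\rho$. It tends to $2N>0$ as $\rho\to1$, and by hypothesis to $-\infty$ as $\rho\to0$. So we can choose $\rho$ with $|f|>1$ and $j>0$.

The product $H$ of $1-1/f$ over these sheets is meromorphic on $|s|\le\rho$, with no pole away from $0$. On the circle we have $|H-1|<1$, and $H-1\approx c's^{-j}$ with $c'\ne0$, because the residue field has characteristic zero. The first property shows that $H$ has equally many zeros and poles. The second shows that it has a pole, necessarily at $0$. So $H$ has a zero with $s\ne0$. This gives a solution with $\deg\lambda=1$ and $\xi^2\ne R^2$, and we apply (\ref{leafslope}).
\end{proof}

\subsection{Type III}

The second construction below uses representations that kill the axis, like those of \cite{PP}.

\begin{prop}\label{typeIII}
If $|N|\ge2$, or if at least three paths of $\Lambda$ are not fully reversible, then the type III slope of $\Lambda$ is strongly detected.
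\end{prop}

\begin{proof}
For each tangle choose a disk from lemma \ref{discs}, and in it the residue disk of a root of $\psi_{|d|}$. This maps isomorphically to $\deg\xi<1$. So $f$ becomes an analytic function of $\lambda$ for $|\deg\lambda|<1$, with $f\approx\lambda^{2N}$. If $|N|\ge2$, Hensel's lemma gives a solution in the residue disk of a primitive $2|N|$-th root of unity.

In the other case, take the points $\phi_i$ with $\xi=0$. If $\phi_i(z_i)=0$ then all values of $\phi_i$ lie in $\{0,\pm R\}$, so $\phi_i$ vanishes along the whole path. If the path is not fully reversible, we avoid this by choosing a non-zero root of one of the polynomials $\psi_j$. We call $i$ \emph{proper} if $\phi_i(z_i)\ne0$, so that at least three indices are proper.

We now seek a representation with $h_j=g_j^{-1}$. Matrices of trace $t$ correspond to unit vectors for a non-degenerate quadratic form on $\Bbbk^3$, and inversion is negation. Apply (\ref{trace}) with $\lambda^2=-1$. If $i$ is not proper then $\tau_i=\pm1$, and we can cross $\cB_i$ by taking $g_i=g_{i-1}^{\pm1}$. If $i$ is proper then the pair $g_{i-1},g_i$ is irreducible, and it suffices that their inner product takes a prescribed value other than $\pm1$.

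So we need a closed polygon on the unit sphere, with at least three sides, each with a prescribed inner product other than $\pm1$. Choose all but two of the sides generically. The two free ends then have inner product other than $\pm1$, and the last vertex is found by solving a quadratic equation. By lemmas \ref{longitude} and \ref{degrees}, the slope is $\tw(\Lambda)-\tw_0$.
\end{proof}

\section{Compressions}

We now rule out some surfaces. The results here overlap with \cite[propositions 2.6--2.9]{HO}. These cases are delicate (see \cite{Du}), so we prove exactly what we need, using ideas from \cite{HT,HO}.

Let $S$ be an essential surface in the form (F1). Call a path with ends on $S$ \emph{trivial} if it is homotopic into $S$ in the knot exterior, fixing its ends. An arc of a meridian between consecutive sheets of $S$ is not trivial, since $S$ is boundary incompressible.

Suppose a path ends on the edge $vv'$. The arc system has two complementary quadrilaterals, which are the two possible positions for the last saddle. A \emph{cap arc} joins the two sides of slope $v'$ in one of these quadrilaterals. The last saddle makes one cap arc homotopic into $S\cap\cB_i$. By (F3), both are if the path is reversible.

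At a vertex $v$ the quadrilaterals merge into an annulus, and the punctures divide each of its boundary circles into two sides. In its universal cover, number the sides along the two boundary lines as $\alpha_k$ and $\beta_l$. An arc from $\alpha_k$ to $\beta_l$ has \emph{shift} $l-k$. There are two arcs of each shift, and inserting the core of the annulus changes the shift by $2$. We can number the neighbours of $v$ so that the cap arcs of $x_jv$ have shift $j$, as does the arc along which the first saddle of $vx_j$ is attached.

\begin{lem}\label{shift}
Two trivial arcs in such an annulus cannot have shifts differing by $1$.
\end{lem}

\begin{proof}
They would have lifts with one pair of ends on the same side and the other pair on adjacent sides. The meridian arc between those adjacent sides would be trivial.
\end{proof}

\begin{lem}\label{retrace}
Suppose that $S$ meets a tangle ball $\cB$ along a non-constant minimal path. Then neither cap arc is homotopic into $S\setminus\operatorname{int}\cB$.
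\end{lem}

\begin{proof}
Suppose that the cap arc $\alpha$ is, and induct on the number of saddles. Let $vv'$ be the last edge.

If the last saddle is on the same side as $\alpha$, the two homotopies give a loop in $S$ which is null-homotopic in the knot exterior. It crosses an arc of $S\cap\partial\cB$ once, so it is non-trivial in $S$, a contradiction. If the last saddle is on the other side and is not the only saddle on this edge, we shrink $\cB$ past it and apply the induction.

Otherwise the two cap arcs together form the core of the annulus at $v$. This core is homotopic to a non-trivial loop of $S$ passing through the saddle. If $v$ is the initial vertex, the core bounds a disk in the tangle, a contradiction. If not, shrink $\cB$ past the saddle, and give the new cap arcs shift $0$. Insert copies of the core into the attaching arc of the saddle. We obtain an arc of shift $0$ or $1$ which is homotopic into the part of $S$ outside the smaller ball. This contradicts the inductive hypothesis or lemma \ref{shift}.
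\end{proof}

The cap arcs of a vertical edge miss the axis, and one lies in each of the two disks bounding $\cB_i$. So a last vertical saddle can be pushed through one of these disks. It becomes a vertical saddle, in the same direction, in the next ball. By the two lemmas, \emph{the lengthened path there must still be minimal}.

\begin{prop}\label{vertical}
Let $S$ be essential of type II, with basic system $\Lambda$.
\begin{enumerate}
\item If $N\ne0$ and some path is bad, then in the cyclic order there are two good paths with only neutral paths between them.
\item If $N\ne0$ and all paths are neutral, then $S$ has slope $0$.
\item If $N=0$ and $n=3$, then $S$ has no vertical saddles.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Say $N>0$, so that some ball has a downward saddle. A bad path cannot receive one. Nor can a path that already has upward saddles. A neutral path continued downwards is reversible, so by (F3) it can pass the saddle on in either direction. If the conclusion fails, we can push a downward saddle through neutral paths until it meets a path that cannot receive it.

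(2) All vertices have odd height, so we can orient $K$ to cross every $\cD_j$ in the same direction. Continue the paths by complete vertical edges and take a one-sheeted surface. Each level arc joins an incoming puncture to an outgoing one, so the saddles can be oriented compatibly with $K$. This is a Seifert surface, and it has the same slope as $S$.

(3) Otherwise one ball has upward saddles and another has downward ones. Either the last saddle of one can be pushed into the other, or both can be pushed into the third ball. In each case a path retraces.
\end{proof}

For a vertex $v$ on the line $P=(Q-1)/2$, number its neighbours so that $x_j=(j+1)v+(1,2)$. The edge $x_0v$ then lies on this line.

\begin{prop}\label{exceptional}
Let $n=3$. Consider a surface of type I, or of type II without vertical saddles, whose paths end at height $Q$. Suppose that the first path is reversible, with last edge on the line $P=1-Q$. The surface is inessential in each of the following cases.
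\begin{enumerate}
\item[(a)] $Q=1$, the other two paths end with the edges from $1/2$ to $0$ and from $1/d$ to $0$ with $d$ odd, and the third path is reversible.
\item[(b)] The second path is reversible, with last edge on the line $P=(Q-1)/2$, and the third path
\begin{enumerate}
\item[(i)] also has its last edge on this line, or
\item[(ii)] ends with a complete edge $x_1v$, or
\item[(iii)] is reversible and ends with a complete edge $x_2v$, or
\item[(iv)] consists of a single vertex $v$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the surface $S$ is essential. Parametrise the axis by $\mathbb R/2Q\mathbb Z$, with the points of $S$ evenly spaced. In $\cD_j$, the arcs from the two punctures form two fans, ending on intervals of length $1$ centred at $t_j$ and $t_j+Q$. The other arcs join $x$ to $2t_j-x$. The endpoint $(P_i,Q)$ of the $i$th path satisfies $t_i-t_{i-1}\equiv P_i\pmod Q$. So we may take $t_0=0$ and $t_1=1$.

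Call the components of $\cA\setminus S$ \emph{gaps}. Write $a$, $b$ or $c$ for a step from one gap to another across a region of $\cD_0$, $\cD_1$ or $\cD_2$. Write $p\via{w}q$ if the path from $p$ to $q$ given by the word $w$ is trivial.

Let $p$ be the end of the fan of $\cD_0$ at $-1/2$, and $q$ the end of the fan of $\cD_1$ at $3/2$. Let $p^*,q^*$ be their translates by $Q$. A cap arc runs along a quadrilateral, starting just before one corner at which the two slopes lie on opposite sides of a fan, and ending just after the other such corner. On $\partial\cB_1$ these corners are separated by a single gap, at $1/2$ or $Q+1/2$. So
\begin{equation}\label{ab}
p\via{ab}q,\qquad p^*\via{ab}q^* .
\end{equation}
This description of cap arcs persists when the last edge is complete.

If $Q=1$, the path $a$ from $p$ to $p^*$ crosses the annulus of $\partial\cB_1$, with shift differing by $1$ from that of $ab$. By lemma \ref{shift},
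\begin{equation}\label{nota}
p\via{a}p^*\quad\text{is impossible when }Q=1.
\end{equation}

(a) The cap arcs of $\cB_2$ are those in (\ref{ab}), with $c$ in place of $a$. One is trivial, and by symmetry we may assume $p\via{cb}q$. Then $p\via{ac}p$. One cap arc of $\cB_3$ joins $p$ to $p^*$ by an alternating word in $a$ and $c$ of odd length $|d|$, and it is trivial by (F3). Cancelling copies of the loop $ac$ contradicts (\ref{nota}).

(b) Now $t_2=(Q+1)/2$, so $c$ joins the gaps at $1/2$ and $Q+1/2$. Hence the path $bcb$ from $q$ to $q^*$ is a cap arc of $\cB_2$, and it is trivial by (F3). Combining this with (\ref{ab}), the path $aca$ from $p$ to $p^*$ is homotopic into $S\cap(\cB_1\cup\cB_2)$. On $\partial\cB_3$, this path is a cap arc for an edge on the line $P=(Q-1)/2$. In case (i) this contradicts lemma \ref{retrace}. In the other cases it has shift $0$, so (ii) contradicts lemma \ref{shift}.

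In case (iii) both arcs of shift $2$ are trivial. In case (iv) the core of the annulus bounds a disk. In both cases the core, based at $p$, is trivial, so the arc of shift $-2$ from the side containing $p$ is trivial. If $Q=1$ this arc is $a$, contradicting (\ref{nota}).

If $Q>1$, number the gaps in order along the lifted annulus of $\partial\cB_3$, so that $aca$ visits $-1,0,1,2$. The side containing $p$ meets the gaps $-Q,\dots,-1$. The side at the other end of the arc of shift $-2$ meets the gaps $2-2Q,\dots,1-Q$. So the gap numbered $-Q$ is itself a trivial arc. It is not at $1/2$ or $Q+1/2$, as those have numbers $0$ and $1$ modulo $2Q$.

Now number the gaps along the annulus of $\partial\cB_1$, so that $ab$ visits $-1,0,1$. The gaps at $1/2$ and $Q+1/2$ are the multiples of $Q$. The sides on one boundary line meet the gaps $kQ,\dots,kQ+Q-1$, and those on the other meet $kQ+1,\dots,kQ+Q$. So every other gap has shift differing by $1$ from that of $ab$. This contradicts lemma \ref{shift}.
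\end{proof}

\section{Knots with three tangles}

\begin{thm}\label{main}
Every boundary slope of a Montesinos knot with three tangles is strongly detected. Equivalently, its boundary slopes are exactly the slopes of the sides of the Newton polygon of its $A$-polynomial.
\end{thm}

\begin{proof}
The exterior has no closed essential surface \cite{Oe}, so the meridian is not a boundary slope \cite[theorem 2.0.3]{CGLS}. Let $S$ be an essential surface in the form (F1).

If $S$ has type III we apply (F2) and proposition \ref{typeIII}. Suppose it has type II with $N\ne0$. By proposition \ref{vertical}, either its slope is $0$ or the good paths outnumber the bad ones, and then proposition \ref{typeII} applies.

In the remaining cases $S$ has no vertical saddles, by proposition \ref{vertical}(3), and corresponds to a point of a component $\Omega$. If $W(\Omega)>0$ we are done, by theorem \ref{count} and lemma \ref{reps}. So we may assume that $\Omega$ contains a leaf. By proposition \ref{typeIII} we may also assume that each of its leaves has a fully reversible path. We show that either $W(\Omega)>0$ or $S$ is excluded by proposition \ref{exceptional}.

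Fix a leaf $\Lambda$. After reordering, taking a mirror image, and moving integer twists between tangles, all $z_i=0$ and the first path is reversible with $d_1=-2$. Thus $o_1=1$. Put $\theta_i=\Pr(o_i=-1)$. If $d_i>0$ then $\theta_i\ge1/2$, with equality exactly when $d_i$ is odd and the path is reversible. The only negative value of $X$ is $-1$, and it has probability $\theta_2\theta_3$. So
\[
\nu(\Lambda)=2\theta_2\theta_3+2\max(\EE X,0)-1 .
\]

\emph{Case 1: $(d_2,d_3)\ne(3,3)$.} Then $\EE X\neq0$, so $\Omega=\{\Lambda\}$.

Suppose that one of $d_2,d_3$ equals $2$, say $d_2$. Then $X=o_3$ and $\nu(\Lambda)=1/(|d_3|-1)-\pi_3$. This is positive except in case (a) of proposition \ref{exceptional}.

If neither equals $2$ and one is negative, then $\EE X>1/2$ and $\nu(\Lambda)>0$. This leaves $3\le d_2\le d_3$, for which
\[
\tfrac12\nu(\Lambda)=\theta_2\theta_3+\frac12-\frac1{d_2-1}-\frac1{d_3-1}.
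\]
This is positive if $d_2\ge4$ or $d_3\ge6$. For $(3,4)$ we have $\theta_3=2/3$, and it is positive unless the second path is reversible, which is case (b)(ii). For $(3,5)$ it is positive unless both paths are reversible, which is case (b)(iii).

\emph{Case 2: $(d_2,d_3)=(3,3)$.} Every leaf of $\Omega$ now has this form, after its own normalisation. We have
\begin{equation}\label{deficit}
-\nu(\Lambda)=1-\tfrac12\big(\tfrac32-\pi_2\big)\big(\tfrac32-\pi_3\big)\le\tfrac12 .
\end{equation}
Near $\Lambda$ the three paths lie on the lines $P=1-Q$, $P=(Q-1)/2$ and $P=(Q-1)/2$. Let $x\in\Omega$, of height $Q$, be the highest point up to which they all stay on these lines. The tree does not branch between $x$ and $\Lambda$. We compare the contribution of $x$ with those of the leaves that lead to it in this way, measuring weights in units of $w(\Lambda)$.

For a path with a vertex at height $Q$, let $A_i,B_i$ be as in (\ref{balance}), with $A_i$ referring to the parent on the line. Put $b_i=B_i/A_i$, and put $b_i=0$ if the path has no vertex there. Some $b_i$ is non-zero, and a non-zero $b_i$ is at least $1/2$. Since $A_1=1$, the number $b_1$ is an integer. Sending one path to its other parent multiplies the weight, and changes the slope $\sigma$, as follows:
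\[
\begin{array}{c|cc}
&\text{weight factor}&\text{change in }\sigma\\ \hline
i=1&b_1(Q-1)&1/(Q-1)\\
i=2,3&b_i(Q-2)/2&-1/(2(Q-2))
\end{array}
\]
Recall that $\nu(x)$ is twice the larger of the expectations of the positive and negative parts of $\sigma$.

Suppose $b_1\ge1$. Then $w(x)\nu(x)\ge2b_1$. Another edge below $x$ has $\sigma=0$ only if $Q=3$, and we switch the first path and exactly one other, say the $i$th. This edge has weight $b_1b_i$. If it runs straight to a leaf, then the $i$th path is the fully reversible one there, so $B_i=1$ and $b_i\le1$. By (\ref{deficit}), the leaves that lead to $x$ contribute at least $-(1+2b_1)/2$. The total is positive.

Suppose $b_1=0$. Then only one edge below $x$ has $\sigma=0$, and
\[
w(x)\nu(x)=\tfrac12\big(b_2+b_3+(Q-2)b_2b_3\big).
\]
The slope above $x$ is non-zero, so $\Omega$ is the segment from $x$ to $\Lambda$. If $b_2$ and $b_3$ are both non-zero, this quantity exceeds $1/2$ and $W(\Omega)>0$. Otherwise say $b_2=0$. By (\ref{deficit}),
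\[
2W(\Omega)\ge b_3-\tfrac12-\pi_3,
\]
with equality only if the second path is reversible. If $A_3$ is even then $\pi_3=0$, because the preceding vertex has even height. If $A_3$ is odd then $\pi_3\le1/(2A_3)$. So the right hand side is non-negative, and it vanishes only in these cases:
\begin{itemize}
\item $(A_3,B_3)=(2,1)$;
\item $(A_3,B_3)=(3,2)$, and the third path is reversible above $x$;
\item $(A_3,B_3)=(1,1)$, so that the third path starts at height $Q$.
\end{itemize}
If $W(\Omega)=0$, a surface at $x$ is therefore excluded by (b)(ii), (b)(iii) or (b)(iv) respectively. A surface at any other point of $\Omega$ is excluded by (b)(i).

Finally, if $b_1\ge1$ for every leaf, then summing over the points $x$ gives $W(\Omega)>0$.
\end{proof}

\section{Montesinos knots in general}

Permuting the tangles changes $K$ by mutation. It leaves $\cC$ and $f$ unchanged, but it can change which surfaces are essential.

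\begin{thm}\label{general}
Let $S$ be an essential surface, with finite boundary slope, in the exterior of a Montesinos knot with $n\ge3$ tangles. Its slope is strongly detected unless one of the following holds.
\begin{enumerate}
\item $S$ has type II, with a basic system $\Lambda$ such that $N\ne0$, and there is a permutation of the tangles after which $\Lambda$ gives no essential surface of type II.
\item The slope is $\tw(\Lambda)-\tw_0$ for a balanced system $\Lambda$ with at least $n-2$ fully reversible paths.
\end{enumerate}
In particular, every finite boundary slope which is not an even integer is strongly detected.
\end{thm}

\begin{proof}
Type III follows from (F2) and proposition \ref{typeIII}.

Suppose $S$ has type II with $N\ne0$. If the good paths outnumber the bad ones, or all paths are neutral, we apply proposition \ref{typeII} or proposition \ref{vertical}(2). Otherwise there is a bad path, and we can order the tangles so that any two good paths are separated by bad ones on both sides. Proposition \ref{vertical}(1) then gives the first alternative.

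In the remaining cases $S$ has the slope of a component $\Omega$. If $\Omega$ has no leaf, this slope is strongly detected by theorem \ref{count}. If it has a leaf, then either proposition \ref{typeIII} applies or we have the second alternative.

In both alternatives the slope is an even integer, by (F1).
\end{proof}

\section{Further questions}
\begin{enumerate}
\item Is every boundary slope of every small knot strongly detected? In theorem \ref{main} the count vanishes only when the surfaces compress, but we found this by comparing two lists and do not know a general reason for it.
\item Which slopes in the second alternative of theorem \ref{general} are strongly detected when $n\ge4$? Theorem \ref{count} still counts the solutions, but those with $\xi^2=R^2$ need not give representations.
\item Which of the ideal points found here lie on the component containing the discrete faithful character?
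\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ASWY} H. Akiyoshi, M. Sakuma, M. Wada and Y. Yamashita, \emph{Punctured torus groups and 2-bridge knot groups I}, Lecture Notes in Math. 1909, Springer, 2007.
\bibitem{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of non-archimedean analytic curves}, Contemp. Math. 605 (2013).
\bibitem{Bo} B. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. 77 (1998).
\bibitem{Ch} H. Chen, \emph{The $\mathrm{SL}(2,\mathbb C)$-character variety of a Montesinos knot}, preprint.
\bibitem{CT} E. Chesebro and S. Tillmann, \emph{Not all boundary slopes are strongly detected by the character variety}, arXiv:math/0510418.
\bibitem{CCGLS} D. Cooper, M. Culler, H. Gillet, D. Long and P. Shalen, \emph{Plane curves associated to character varieties of 3-manifolds}, Invent. Math. 118 (1994).
\bibitem{CGLS} M. Culler, C. Gordon, J. Luecke and P. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987).
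\bibitem{CS} M. Culler and P. Shalen, \emph{Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. 117 (1983).
\bibitem{CEO} C. Curtis, K. Ebke and K. O'Connor, \emph{Weights of essential surfaces in 2-bridge knot complements}, arXiv:2605.21639.
\bibitem{Du} N. Dunfield, \emph{A table of boundary slopes of Montesinos knots}, arXiv:math/9901120.
\bibitem{HO} A. Hatcher and U. Oertel, \emph{Boundary slopes for Montesinos knots}, Topology 28 (1989).
\bibitem{HT} A. Hatcher and W. Thurston, \emph{Incompressible surfaces in 2-bridge knot complements}, Invent. Math. 79 (1985).
\bibitem{IM} K. Ichihara and S. Mizushima, \emph{Lower bounds on boundary slope diameters for Montesinos knots}, arXiv:math/0703252.
\bibitem{Ma} T. Mattman, \emph{The Culler--Shalen seminorms of the $(-2,3,n)$ pretzel knot}, J. Knot Theory Ramifications 11 (2002).
\bibitem{Oe} U. Oertel, \emph{Closed incompressible surfaces in complements of star links}, Pacific J. Math. 111 (1984).
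\bibitem{Oh} T. Ohtsuki, \emph{Ideal points and incompressible surfaces in two-bridge knot complements}, J. Math. Soc. Japan 46 (1994).
\bibitem{PP} L. Paoluzzi and J. Porti, \emph{Non-standard components of the character variety for a family of Montesinos knots}, arXiv:1111.0933.
\bibitem{S1} H. Segerman, \emph{On spun-normal and twisted squares surfaces}, arXiv:0810.1256.
\bibitem{S2} H. Segerman, \emph{Detection of incompressible surfaces in hyperbolic punctured torus bundles}, Geom. Dedicata 150 (2011).
\end{thebibliography}

\end{document}
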